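\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{discussion}[equation]{Discussion}
\newtheorem{remark}[equation]{Remark}
\def\MP{{\mathcal P}}
\def\MQ{{\mathcal Q}}
\def\MC{{\mathcal C}}
\def\ZZ{{\mathbb Z}}
\def\pp{{\mathfrak p}}
\newcommand{\vx}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ini}{in}

\title{Radical, prime and Knutson polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we determine how many holes a polyomino must have before its ideal can fail to be radical, and before the zig-zag walk criterion for primality can fail.

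We show that the ideal of every simple polyomino is Knutson. For every polyomino with at most one hole, we show that the inner $2$-minors form a Gr\"obner basis, so that the ideal is radical, and that the ideal is prime exactly when there is no zig-zag walk. Both conclusions fail with two holes. We give a polyomino with $19$ cells whose ideal is not radical over any field, and a non-prime polyomino with $28$ cells and no zig-zag walk. The second example disproves a conjecture of Mascia, Rinaldo and Romeo.
\end{abstract}

\maketitle

\section{Introduction}

A polyomino $\MP$ is a finite edge-connected set of unit squares in the plane. Qureshi~\cite{Qur12} attached to it the ideal $I_\MP$ generated by the $2$-minors of the rectangles contained in $\MP$. Two basic problems are to decide when $I_\MP$ is radical and when it is prime; see~\cite{NQ25} for a survey.

If $\MP$ is simple, that is, has no hole, then $I_\MP$ is prime by Herzog and Saeedi Madani~\cite{HM14} and by Qureshi, Shibuta and Shikama~\cite{QSS17}. Hibi and Qureshi~\cite{HQ15} proved the same for a rectangle with a convex polyomino removed. Mascia, Rinaldo and Romeo~\cite{MRR20} found an obstruction to primality, the zig-zag walk, and conjectured that it is the only one~\cite[Conjecture 4.6]{MRR20}. They verified this for polyominoes with at most $14$ cells and for grid polyominoes. The conjecture is also known for closed paths~\cite{CN23}, weakly closed paths~\cite{CNU22a}, dilated closed paths~\cite{Lar26}, and polyominoes with quadratic Gr\"obner bases for certain fixed orders~\cite{MRR22,WG26}. Further classes, due to Zheng, Guo and Wu, are described in~\cite{Lar26,WG26}.

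Less is known about radicality. Closed paths have squarefree initial ideals~\cite{CNU22b}. Koley, Kotal and Veer~\cite{KKV24} approached the problem through Knutson ideals, which are always radical. They proved that $I_\MP$ is Knutson for simple thin polyominoes, ladder polyominoes, closed and weakly closed paths, a further class of thin polyominoes, and certain differences of two parallelogram polyominoes. They noted that no polyomino with a non-radical ideal was known, and we are not aware of one found since.

In this article, we show that for both problems the dividing line lies between one hole and two. Over every field, the following hold.
\begin{enumerate}
\item If $\MP$ is simple, then $I_\MP$ is Knutson (Theorem~\ref{thm:knutson}).
\item If $\MP$ has at most one hole, then its inner $2$-minors form a Gr\"obner basis, and $I_\MP$ is radical (Theorem~\ref{thm:gb}). Moreover, $I_\MP$ is prime if and only if $\MP$ has no zig-zag walk (Theorem~\ref{thm:zigzag}).
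\item There is a polyomino with two holes whose ideal is not radical, and hence not Knutson. There is also a thin polyomino with a non-radical ideal (Theorem~\ref{thm:nonradical}).
\item There is a non-prime polyomino with two holes and no zig-zag walk (Theorem~\ref{thm:counter}).
\end{enumerate}
Statement (1) contains the theorems of~\cite{KKV24} on simple thin and ladder polyominoes. Statement (2) contains the results above on closed, weakly closed and dilated closed paths, as far as radicality and the zig-zag criterion are concerned. We do not know whether every polyomino with exactly one hole is Knutson.

Our main tool is a way to order the vertices along each horizontal and vertical line of $\MP$. It is a local form of the $\Gamma$-free orderings of Hoffman, Kolen and Sakarovitch~\cite{HKS85}, and our Gr\"obner basis is modelled on that of Ohsugi and Hibi~\cite{OH99} for chordal bipartite graphs. We construct the orders by orienting hyperplanes in the universal cover, a device from the theory of cube complexes~\cite{Sag95}. For (1) we use a product of determinants along anti-diagonals, as in~\cite{Knu09,Sec22,KKV24}, and we adapt the cell-by-cell induction of~\cite[Section 4]{KKV24}.

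The article is arranged as follows. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:gb} we construct the orders and the Gr\"obner basis. Section~\ref{sec:knutson} treats simple polyominoes, and Section~\ref{sec:zigzag} proves the zig-zag criterion for one hole. Section~\ref{sec:examples} contains the counterexamples and does not depend on Sections~\ref{sec:gb}--\ref{sec:zigzag}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polyominoes}
For $a,b\in\ZZ$, the \emph{cell} $C(a,b)$ is the square $[a,a+1]\times[b,b+1]$. A \emph{polyomino} is a finite non-empty set $\MP$ of cells, any two of which are linked by a sequence of cells of $\MP$ in which consecutive cells share an edge. The vertices and edges of $\MP$ are those of its cells. We write $V(\MP)$ for the set of vertices and $X$ for the union of the cells. A \emph{hole} is a bounded component of $\mathbb R^2\setminus X$. If there are $h$ holes, then $X$ is homotopy equivalent to a wedge of $h$ circles. We call $\MP$ \emph{simple} if $h=0$, and \emph{thin} if it contains no $2\times2$ block of cells.

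An \emph{inner interval} is a rectangle that is a union of cells of $\MP$. Let $K$ be a field and $S=K[x_v:v\in V(\MP)]$. An inner interval with pairs of opposite corners $a,b$ and $c,d$ has the \emph{inner $2$-minor} $\pm(x_ax_b-x_cx_d)$. These binomials generate the \emph{polyomino ideal} $I_\MP$.

A \emph{row} (resp.\ \emph{column}) of $\MP$ is a maximal horizontal (resp.\ vertical) segment made of edges of $\MP$. A \emph{line} is a row or a column. Each vertex lies on one row and one column. If a row $i$ meets a column $j$, we denote the common vertex by $\vx ij$. A row and a column that both meet a given inner interval meet each other in it.

Let $\Lambda\subseteq\ZZ^{V(\MP)}$ be the lattice generated by the vectors $a+b-c-d$ of the inner intervals, where vertices are identified with basis vectors. The vectors of the cells already generate $\Lambda$. Put $J_\MP=I_\MP:(\prod_vx_v)^\infty$. This is the lattice ideal of $\Lambda$, so it is spanned by the binomials $x^u-x^{u'}$ with $u-u'\in\Lambda$. It is prime, because in the Laurent ring the minors of the cells eliminate, one after another, the variables at their lower-left corners. Hence $I_\MP$ is prime if and only if $I_\MP=J_\MP$.

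\begin{definition}[\cite{MRR20}]
A \emph{zig-zag walk} of $\MP$ is a sequence $I_1,\dots,I_\ell$ of distinct inner intervals, where $I_k$ has pairs of opposite corners $v_k,z_k$ and $u_k,v_{k+1}$, such that, with indices modulo $\ell$:
\begin{enumerate}
\item[(Z1)] $I_k\cap I_{k+1}=\{v_{k+1}\}$ for all $k$;
\item[(Z2)] $v_k$ and $v_{k+1}$ lie on a common line of $\MP$ for all $k$;
\item[(Z3)] for $k\ne l$, no inner interval of $\MP$ contains both $z_k$ and $z_l$.
\end{enumerate}
\end{definition}

Condition (Z2) is automatic, since $v_k$ and $v_{k+1}$ are adjacent corners of $I_k$. Condition (Z1) says that $I_k$ and $I_{k+1}$ lie in opposite quadrants at $v_{k+1}$. We use two known results.

\begin{theorem}\label{thm:known}
Let $\MP$ be a polyomino.
\begin{enumerate}
\item If $\MP$ is simple, then $I_\MP$ is prime \textup{(\cite{HM14}, \cite[Theorem 2.2]{QSS17})}.
\item If $\MP$ has a zig-zag walk, then $I_\MP$ is not prime \textup{(\cite[Corollary 3.6]{MRR20})}.
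\end{enumerate}
\end{theorem}

\subsection{Knutson ideals}
\begin{definition}[\cite{CV20}]
Let $f\in S$ have a squarefree initial term for some monomial order. Let $\MC_f$ be the smallest family of ideals that contains $(f)$ and is closed under sums, intersections, and colons by arbitrary ideals. An ideal is \emph{Knutson} if it lies in $\MC_f$ for some such $f$.
\end{definition}

Taking colons shows that $(g)\in\MC_f$ for every factor $g$ of $f$, and that the minimal primes of a member of $\MC_f$ lie in $\MC_f$. Knutson ideals have squarefree initial ideals and are therefore radical~\cite{Knu09,Sec21}.

\section{Polyominoes with at most one hole are radical}\label{sec:gb}

In this section, $\MP$ is a polyomino with at most one hole. We prove the following.

\begin{theorem}\label{thm:gb}
The inner $2$-minors of $\MP$ form a Gr\"obner basis of $I_\MP$ for a suitable monomial order. In particular, $I_\MP$ is radical and $S/I_\MP$ is Koszul.
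\end{theorem}

We begin by directing the edges of $\MP$: towards a fixed vertex if there is no hole, and around the hole otherwise.

\begin{lemma}\label{lem:flow}
The edges of $\MP$ can be directed so that:
\begin{enumerate}
\item[(F1)] opposite edges of a cell point in the same direction;
\item[(F2)] two edges leaving the same vertex are edges of a common cell of $\MP$;
\item[(F3)] no vertex has four incoming edges.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{midline} is a maximal horizontal or vertical segment in $X$ through the centre of a cell. Each edge is crossed by exactly one midline. Let $H$ be a lift of a midline to the universal cover $\widetilde X$ of $X$. It is compact and has an open neighbourhood of the form $H\times(-\frac12,\frac12)$. Since $\widetilde X$ is simply connected, $H$ cuts it into exactly two components. We declare one of them to be the \emph{forward side} of $H$, as follows.

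If $\MP$ is simple, then $\widetilde X=X$. Let $o$ be the leftmost of the lowest vertices, and take the side containing $o$. If $\MP$ has one hole, let $\sigma$ generate the deck group. Choose a path from a point to its image under $\sigma$, and join its translates by $\sigma^n$, $n\ge0$, into a ray. This ray eventually leaves every compact set, so a tail of it lies on one side of $H$; take that side. The choice commutes with $\sigma$. In both cases, any two forward sides intersect.

Direct every edge towards the forward side of the midline crossing it. This descends to $X$ and satisfies (F1).

Suppose that two edges leaving $v$ are not edges of a common cell of $\MP$. Lift them at a lift of $v$, and let $H,H'$ be the lifted midlines crossing them. In the plane, these midlines lie on distinct parallel lines, or on two lines that meet at the centre of a cell not in $\MP$. So $H\cap H'=\varnothing$. The half-edge from $v$ to $H'$ also misses $H$. Thus $H'$ lies on the same side of $H$ as $v$, which is the backward side. Likewise $H$ lies on the backward side of $H'$. The union of $H$ and its forward side is connected and misses $H'$, so it lies on the backward side of $H'$. Then the two forward sides are disjoint, a contradiction. This proves (F2).

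Assign each edge to its initial vertex, and each cell to the unique corner from which two of its edges leave. By (F2), a vertex with an outgoing edge is assigned either one edge and no cell, or two edges and one cell. Hence the Euler characteristic of $X$ is the number of vertices with no outgoing edge. With one hole there is no such vertex. With no hole there is exactly one, namely $o$, and it lies on only two edges. This proves (F3).
\end{proof}

\begin{discussion}\label{disc:order}
Fix directions as in Lemma~\ref{lem:flow}. At most one horizontal edge and at most one vertical edge leave a vertex $v$. Let $\alpha(v)$ and $\beta(v)$ be the lengths of the longest directed horizontal and vertical paths starting at $v$. Suppose that both are positive. Applying (F2) and (F1) cell by cell, we see that the two paths span an inner interval $R(v)$, in which every edge points the same way as the path parallel to it.

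For $v=(v_1,v_2)$ put
\[
\varphi(v)=N^2\alpha(v)-N\beta(v)+v_2,\qquad \psi(v)=N^2\beta(v)-N\alpha(v)+v_1.
\]
Here $N$ is so large that comparing values of $\varphi$ amounts to comparing the triples $(\alpha,-\beta,v_2)$ lexicographically, and similarly for $\psi$ and $(\beta,-\alpha,v_1)$. We order the vertices of each column by increasing $\varphi$, and those of each row by increasing $\psi$. We write $v\prec w$, and say that $v$ \emph{precedes} $w$, if $v$ comes before $w$ on a common line.

We extend functions on $V(\MP)$ linearly to $\ZZ^{V(\MP)}$. The function $\alpha$ drops by one along each horizontal edge, and $\beta$ drops by one along each vertical edge. By (F1), both vanish on $\Lambda$, as do the coordinate functions. Hence
\begin{equation}\label{eq:additive}
\varphi(\Lambda)=\psi(\Lambda)=0.
\end{equation}
In particular, the endpoints of opposite sides of an inner interval are ordered in the same way. So each inner interval has a \emph{first} corner, which precedes both adjacent corners. We call these two adjacent corners the \emph{middle} corners.

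Finally, for a step along an edge from $v$ to $w$, put $\eta=\varphi(w)-\varphi(v)$ if the edge is vertical and $\eta=0$ if it is horizontal. By~\eqref{eq:additive}, the sum of $\eta$ around every cell is zero. Thus $\eta$ is a $1$-cocycle on $X$.
\end{discussion}

\begin{lemma}\label{lem:gamma}
If $v\prec u$ on a row and $v\prec w$ on a column, then there is an inner interval with first corner $v$ and middle corners $u,w$.
\end{lemma}

\begin{proof}
We use only the lexicographic inequalities
\[
(\beta(u),-\alpha(u))\ge(\beta(v),-\alpha(v)),\qquad(\alpha(w),-\beta(w))\ge(\alpha(v),-\beta(v)).
\]
So we may choose coordinates with $v=(0,0)$, $u=(p,0)$, $w=(0,q)$ and $p,q>0$. No vertex has two outgoing horizontal edges. Hence, between $v$ and $u$, the first $p_0$ edges point right and the others point left, for some $0\le p_0\le p$. Similarly, between $v$ and $w$, the first $q_0$ edges point up and the others point down.

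If $p_0=0$, then $\alpha(u)>\alpha(v)$, which forces $\beta(u)>\beta(v)$. But $v$ lies on the horizontal side of $R(u)$ through $u$, so $\beta(v)\ge\beta(u)$. This contradiction shows that $p_0>0$. By symmetry $q_0>0$. Therefore $R(v)$ contains $[0,p_0]\times[0,q_0]$, with edges pointing right and up.

Suppose that $p_0<p$. We have $\beta(u)\ge\beta(v)\ge q_0$. The interval $R(u)$ contains $(p_0,0)$, where the outgoing vertical edge points up. So $R(u)$ contains $[p_0,p]\times[0,q_0]$, with horizontal edges pointing left. In the same way, if $q_0<q$, then $R(w)$ contains $[0,p_0]\times[q_0,q]$, with vertical edges pointing down. If both $p_0<p$ and $q_0<q$, then $(p_0,q_0)$ has four incoming edges, contrary to (F3). In the remaining cases these rectangles cover $[0,p]\times[0,q]$.
\end{proof}

\begin{lemma}\label{lem:weight}
There is a function $\omega\colon V(\MP)\to\ZZ$ such that, in every inner interval, the two middle corners have larger total weight than the other two.
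\end{lemma}

\begin{proof}
For an inner interval $R$, let $\mu(R)$ be the increase of $\varphi$ from bottom to top along a vertical side, multiplied by the increase of $\psi$ from left to right along a horizontal side. By~\eqref{eq:additive}, this does not depend on the sides chosen, and $\mu(R)=\sum_{C\subseteq R}\mu(C)$, summed over cells. It is positive if the middle corners are the upper-left and lower-right ones, and negative otherwise.

Put $\omega(v)=-\sum_C\mu(C)$, summed over the cells of $\MP$ in the closed quadrant to the lower left of $v$. By inclusion and exclusion, the weight of the upper-left and lower-right corners of $R$, minus that of the other two, is $\mu(R)$.
\end{proof}

From now on we order monomials by degree, then by $\omega$-weight, and then by any fixed monomial order. The initial term of an inner $2$-minor is the product of the variables at its middle corners.

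\begin{proof}[Proof of Theorem~\ref{thm:gb}]
We use Buchberger's criterion. It suffices to consider two inner intervals $R_1,R_2$ with exactly one common middle corner $p=\vx ij$. Let the other corners of $R_s$ be $\vx i{j_s}$, $\vx{i_s}j$ and $\vx{i_s}{j_s}$. Exactly one of $\vx i{j_s}$ and $\vx{i_s}j$ precedes $p$, and it is the first corner of $R_s$. After renumbering, and exchanging the roles of rows and columns if needed, we may assume that $\vx i{j_2}\prec p$ and $\vx i{j_2}\preceq\vx i{j_1}$.

The least common multiple of the initial terms is $M=x_px_{\vx{i_1}{j_1}}x_{\vx{i_2}{j_2}}$. Up to sign, the $S$-polynomial is $M_1-M_2$, where
\[
M_1=x_{\vx i{j_1}}x_{\vx{i_1}j}x_{\vx{i_2}{j_2}}<M,\qquad
M_2=x_{\vx i{j_2}}x_{\vx{i_2}j}x_{\vx{i_1}{j_1}}<M.
\]
If $j_1\ne j_2$, Lemma~\ref{lem:gamma} gives an inner interval $R_3$ with first corner $\vx i{j_2}$ and middle corners $\vx i{j_1}$ and $\vx{i_2}{j_2}$. If $j_1=j_2$, put $R_3=\varnothing$. In either case the monomial
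\[
M_3=x_{\vx i{j_2}}x_{\vx{i_1}j}x_{\vx{i_2}{j_1}}
\]
is defined, $M_3\le M_1$, and $M_1-M_3$ is zero or a variable times an inner $2$-minor.

The rectangle bounded by $i,i_2,j,j_1$ lies in $R_2\cup R_3$. Together with $R_1$, it covers the rectangle bounded by $i_1,i_2,j,j_1$. So $M_3-M_2$ is also zero or a variable times an inner $2$-minor. We have written the $S$-polynomial as a sum of multiples of inner $2$-minors, all of whose terms are smaller than $M$. This proves the first assertion. The others follow because the initial ideal is generated by squarefree quadratic monomials.
\end{proof}

\section{Simple polyominoes are Knutson}\label{sec:knutson}

In this section, we prove the following theorem.

\begin{theorem}\label{thm:knutson}
If $\MP$ is a simple polyomino, then $I_\MP$ is a Knutson ideal.
\end{theorem}

We first arrange the variables in a matrix and define the polynomial $f$.

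\begin{discussion}\label{disc:chains}
Since $X$ is simply connected, the cocycle $\eta$ is the coboundary of a function on $V(\MP)$. This function is constant on each row, and on each column it differs from $\varphi$ by a constant. Number the rows by increasing value of this function, breaking ties arbitrarily. Number the columns in the same way, using $\psi$. Sending $\vx ij$ to $(i,j)$ identifies $V(\MP)$ with a set $Y$ of positions in a matrix. By Lemma~\ref{lem:gamma}, the set $Y$ is \emph{$\Gamma$-free}:
\begin{equation}\label{eq:gammafree}
(i,j),(i,j'),(i',j)\in Y,\quad i<i',\quad j<j'\quad\Longrightarrow\quad(i',j')\in Y.
\end{equation}
The same lemma shows that the inner $2$-minors are exactly the $2$-minors with all four positions in $Y$.

Order $Y$ componentwise. Call $e=(i,j)\in Y$ \emph{active} if $Y$ has a larger position in the row of $e$ and a larger position in the column of $e$. In that case, let $r(e)=(i,j')$ and $c(e)=(i',j)$ be the nearest such positions, and put
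\[
g_e=x_{ij}x_{i'j'}-x_{ij'}x_{i'j}.
\]
Let $L=S[x_e^{-1}:e\in Y]$. For a set $A$ of active positions, put $\pp_A=(g_e:e\in A)L\cap S$. In $L$, the relation $g_e$ expresses $x_e$ as a Laurent monomial in variables at larger positions. So $L/\pp_AL$ is the Laurent ring on $Y\setminus A$, and $\pp_A$ is a prime of height $|A|$. We call $A$ \emph{closed} if it contains every active position larger than one of its elements.

For each active $e$, draw an arrow from $r(e)$ to $c(e)$. The maps $r$ and $c$ are injective, and arrows increase the row index. So the arrows partition $Y$ into directed paths, which we call \emph{chains}; a chain may be a single position. A chain $\kappa$ has the form $(i_1,j_1),\dots,(i_n,j_n)$, with $i_1<\dots<i_n$ and $j_1>\dots>j_n$. Its $a$-th arrow comes from the active position $(i_a,j_{a+1})$. Using~\eqref{eq:gammafree} and induction on $s-t$, we get
\begin{equation}\label{eq:hess}
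(i_s,j_t)\in Y\quad\text{whenever }t\le s+1.
\end{equation}
Let $M_\kappa$ be the $n\times n$ matrix whose $(s,t)$ entry is $x_{i_sj_t}$ if $(i_s,j_t)\in Y$, and $0$ otherwise. Put
\[
f_\kappa=\det M_\kappa,\qquad f=\prod_\kappa f_\kappa.
\]
In this section only, order monomials by degree, then by the weight that gives $x_{ij}$ the value $-ij$, and then by any fixed monomial order. By the rearrangement inequality, $\ini(f_\kappa)=\prod_sx_{i_sj_s}$. Hence $\ini(f)=\prod_{e\in Y}x_e$ is squarefree.
\end{discussion}

\begin{lemma}\label{lem:minors}
Let $A$ be closed. Every $2$-minor with positions in $Y$ whose smallest position lies in $A$ belongs to $\pp_A$.
\end{lemma}

\begin{proof}
We use descending induction on the smallest position $e=(i,j)$. Let the minor have rows $i<k$ and columns $j<l$, and put $\theta(i,k;j,l)=x_{ij}x_{kl}/(x_{il}x_{kj})$. Write $r(e)=(i,j')$ and $c(e)=(i',j)$. By~\eqref{eq:gammafree}, $\{i,i',k\}\times\{j,j',l\}\subseteq Y$, and
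\[
\theta(i,k;j,l)=\theta(i,i';j,j')\,\theta(i',k;j,j')\,\theta(i,k;j',l).
\]
The first factor is $1$ modulo $g_e$. Each of the other two is identically $1$, or comes from a minor with smallest position $c(e)$ or $r(e)$. That position is then active and lies in $A$. So all three factors are $1$ modulo $\pp_AL$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $A$ be closed with a unique minimal element $e$, and let $\kappa$ be the chain containing the arrow of $e$. Then $f_\kappa\in\pp_A$ and $f_\kappa\notin\pp_{A\setminus\{e\}}$.
\end{lemma}

\begin{proof}
Write $e=(i_a,j_{a+1})$. Consider the submatrix of $M_\kappa$ with rows $a,\dots,n$ and columns $1,\dots,a+1$. Its positions lie in $Y$ by~\eqref{eq:hess}, and they are all at least $e$. By Lemma~\ref{lem:minors}, it has rank at most one over the fraction field of $S/\pp_A$. There are $a-1$ other rows and $n-a-1$ other columns. So $M_\kappa$ has rank at most $n-1$ over this field, and $f_\kappa\in\pp_A$.

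Map $L$ to $K[\tau,\tau^{-1}]$ by sending the variables above the diagonal of $M_\kappa$ to $\tau$, and all other variables to $1$. No position above the diagonal is strictly larger than $e$, since $s\ge a$ and $s<t\le a+1$ force $(i_s,j_t)=e$. The binomials $g_{e'}$ with $e'\in A\setminus\{e\}$ involve only positions strictly larger than $e$. So the map kills $\pp_{A\setminus\{e\}}$. It sends $f_\kappa$ to a polynomial in $\tau$ with constant term $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knutson}]
We show, by induction on $|A|$, that $\pp_A\in\MC_f$ for every non-empty closed set $A$. Removing a minimal element from $A$ leaves a closed set.

Suppose that $A$ has two distinct minimal elements $e,e'$. The ideal $\pp_{A\setminus\{e\}}+\pp_{A\setminus\{e'\}}$ lies in $\MC_f$, and its extension to $L$ is $\pp_AL$. So $\pp_A$ is one of its minimal primes and lies in $\MC_f$.

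Suppose that $A$ has a unique minimal element $e$. Then $\pp_{A\setminus\{e\}}$ is zero or lies in $\MC_f$. With $\kappa$ as in Lemma~\ref{lem:det}, the ideal $\pp_{A\setminus\{e\}}+(f_\kappa)$ lies in $\MC_f$. It is contained in $\pp_A$, and it strictly contains the prime $\pp_{A\setminus\{e\}}$ of height $|A|-1$. Again $\pp_A$ is one of its minimal primes.

Finally, let $A$ be the set of all active positions. Then $I_\MP\subseteq\pp_A\subseteq J_\MP$ by Lemma~\ref{lem:minors}, and $I_\MP=J_\MP$ by Theorem~\ref{thm:known}(1). Hence $I_\MP=\pp_A\in\MC_f$.
\end{proof}

\begin{remark}
The induction uses only~\eqref{eq:gammafree}. A chordal bipartite graph has a $\Gamma$-free biadjacency matrix~\cite{HKS85}, and its toric ideal is generated by the binomials of its $4$-cycles~\cite{OH99}. So the same proof shows that every non-zero toric ideal of a chordal bipartite graph is Knutson.
\end{remark}

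\section{Prime polyominoes with one hole}\label{sec:zigzag}

In this section, $\MP$ has exactly one hole, and we keep the notation of Section~\ref{sec:gb}. Together with Theorem~\ref{thm:known}, the next theorem gives the zig-zag criterion for at most one hole.

\begin{theorem}\label{thm:zigzag}
The ideal $I_\MP$ is prime if and only if $\MP$ has no zig-zag walk.
\end{theorem}

When $I_\MP$ is not prime, the Gr\"obner basis will give two closed polygons around the hole. We will find a zig-zag walk that passes through points where they cross.

\begin{discussion}\label{disc:cycles}
A \emph{cycle} $\gamma$ is a cyclic sequence $i_1,j_1,\dots,i_a,j_a$ of distinct lines, with $a\ge2$, alternately rows and columns, in which consecutive lines meet. Its \emph{corners} are
\[
p_k=\vx{i_k}{j_k},\qquad q_k=\vx{i_{k+1}}{j_k}.
\]
In the order $p_1,q_1,p_2,q_2,\dots$, they form a closed polygon in $X$. We call $p_k$ the \emph{exit} of $i_k$, and $q_k$ the \emph{exit} of $j_k$. Put $\delta_\gamma=\sum_k(q_k-p_k)$. Then $\varphi(\delta_\gamma)$ is the sum of $\eta$ along the polygon.

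The cycle is \emph{increasing} if $p_k\prec q_k\prec p_{k+1}$ for all $k$. In that case $\varphi(\delta_\gamma)>0$. If no corner precedes both of its neighbours, then $\gamma$ is increasing in one of its two directions.

Let $\gamma'$ be a second cycle, with data marked by primes, that has no line in common with $\gamma$. A \emph{crossing} is a vertex on a row of $\gamma$ and a column of $\gamma'$. We move between crossings by two kinds of \emph{steps}.
\begin{enumerate}
\item A \emph{$\gamma$-step} is an inner interval bounded by $i_k,i_{k+1},j_k$ and a column $j'$ of $\gamma'$. It leads from $\vx{i_k}{j'}$ to $\vx{i_{k+1}}{j'}$. The corner opposite to its start is $q_k$.
\item A \emph{$\gamma'$-step} is an inner interval bounded by $j'_l,j'_{l+1},i'_{l+1}$ and a row $i$ of $\gamma$. It leads from $\vx i{j'_l}$ to $\vx i{j'_{l+1}}$. The corner opposite to its start is $p'_{l+1}$.
\end{enumerate}
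In a closed sequence of steps, the row goes some number $s$ of times around $\gamma$, and the column goes some number $t$ of times around $\gamma'$. We call the sequence a \emph{tour} if $s=t=1$.
\end{discussion}

\begin{lemma}\label{lem:closed}
Let $\gamma,\gamma'$ be increasing cycles with no common line. Suppose that a crossing exists, and that no crossing precedes both the exit of its row and the exit of its column. Then there is a closed sequence of steps with
\[
s\,\varphi(\delta_\gamma)=t\,\varphi(\delta_{\gamma'})>0,\qquad s\,\omega(\delta_\gamma)>t\,\omega(\delta_{\gamma'}).
\]
\end{lemma}

\begin{proof}
Let $w=\vx{i_k}{j'_l}$ be a crossing. It is not a corner of either cycle, so $p_k\prec w$ or $q'_l\prec w$. In the first case, Lemma~\ref{lem:gamma} at $p_k$ gives a $\gamma$-step from $w$ with middle corners $w,q_k$. In the second case, Lemma~\ref{lem:gamma} at $q'_l$ gives a $\gamma'$-step from $w$ with middle corners $w,p'_{l+1}$. There are finitely many crossings, so repeating this produces a non-empty closed sequence of such steps.

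For each step, take the sum of the middle corners minus the sum of the other two corners. Adding these vectors gives $s\delta_\gamma-t\delta_{\gamma'}$, because the crossings cancel. This vector lies in $\Lambda$, so $\varphi$ vanishes on it. Its $\omega$-weight is positive by Lemma~\ref{lem:weight}.
\end{proof}

\begin{lemma}\label{lem:pair}
If $I_\MP$ is not prime, then there are cycles $\gamma,\gamma'$ with no common line, such that $\varphi(\delta_\gamma)\ne0$, $\varphi(\delta_{\gamma'})\ne0$, and no column of $\gamma$ meets a row of $\gamma'$.
\end{lemma}

\begin{proof}
Some binomial of $J_\MP$ is not in $I_\MP$. Reduce it by the Gr\"obner basis and cancel common factors. We obtain distinct coprime monomials $m,m'$, not divisible by the initial term of any inner $2$-minor, whose exponent difference $\delta$ lies in $\Lambda$. By Lemma~\ref{lem:gamma}, no vertex precedes both a vertex of the support of $m$ on its row and a vertex of the support of $m$ on its column. The same holds for $m'$.

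The entries of $\delta$ sum to zero along every line. So $\delta$ is a sum, without cancellation, of vectors $\pm\delta_\gamma$. This is the usual decomposition into alternating cycles, in the bipartite graph whose nodes are the lines and whose edges are the vertices of $\MP$. In each of these cycles, the two neighbours of a corner lie in the support of the same monomial. Hence no corner precedes both neighbours, and we may take all the cycles to be increasing.

Since $\varphi(\delta)=0$, both signs occur. Let $\gamma$ occur with sign $+$ and $\gamma'$ with sign $-$. Then all $q_k$ and $p'_l$ lie in the support of $m$, and all $p_k$ and $q'_l$ lie in the support of $m'$. Therefore:
\begin{enumerate}
\item[$(*)$] A vertex on a row of one of the two cycles and a column of the other does not precede both of the corresponding exits.
\end{enumerate}

Suppose that the cycles share a line. Its two exits lie in the supports of different monomials, so they are distinct. By symmetry, assume that its exit $w$ in $\gamma$ precedes its exit in $\gamma'$. The vertex $w$ also lies on the next line of $\gamma$ and precedes the exit of that line. This contradicts $(*)$. So the cycles have no common line.

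If a row of $\gamma$ meets a column of $\gamma'$, then $(*)$ and Lemma~\ref{lem:closed} give
\[
\omega(\delta_\gamma)/\varphi(\delta_\gamma)>\omega(\delta_{\gamma'})/\varphi(\delta_{\gamma'}).
\]
If a row of $\gamma'$ meets a column of $\gamma$, they give the opposite inequality. So at most one of these happens, and we exchange the cycles if necessary.
\end{proof}

For the rest of the section, assume that $I_\MP$ is not prime. Fix a pair as in Lemma~\ref{lem:pair} with $a+a'$ minimal. Then two lines of $\gamma$ meet only if they are consecutive. Otherwise $\delta_\gamma$ is the sum of the vectors of two shorter cycles on the lines of $\gamma$, and one of them could replace $\gamma$. The same holds for $\gamma'$. We record two properties.
\begin{enumerate}
\item[(a)] No inner interval meets both a column of $\gamma$ and a row of $\gamma'$.
\item[(b)] No inner interval contains two corners of $\gamma$ that lie on different rows and different columns. The same holds for $\gamma'$.
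\end{enumerate}
Property (a) follows from the choice of the pair. For (b), two such corners would span an inner interval bounded by four lines of $\gamma$. Since only consecutive lines meet, these would be all the lines of $\gamma$. Then $\delta_\gamma\in\Lambda$ and $\varphi(\delta_\gamma)=0$, a contradiction.

By (b) and Lemma~\ref{lem:gamma}, no corner precedes both of its neighbours. So we may take both cycles to be increasing.

\begin{lemma}\label{lem:tour}
A tour exists.
\end{lemma}

\begin{proof}
Since only consecutive lines meet, the polygon of $\gamma$ is a simple closed curve. The sum of $\eta$ along it is non-zero. So it surrounds the hole and represents a generator of $H_1(X)\cong\ZZ$. The same holds for $\gamma'$. Both sums are positive, and hence $\varphi(\delta_\gamma)=\varphi(\delta_{\gamma'})$.

We claim that a row of one cycle meets a column of the other. This is clear if the polygons intersect. If they do not, one lies inside the other, and the closed region between them lies in $X$, since there is only one hole. Extend a topmost side of the inner polygon to the right until it reaches the outer polygon. The extension stays on a row of the inner cycle. As the cycles share no row, it ends on a column of the outer cycle. This proves the claim. By (a), the vertex found is a crossing.

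No crossing $\vx{i_k}{j'_l}$ precedes both $p_k$ and $q'_l$. Otherwise Lemma~\ref{lem:gamma} would give an inner interval containing $p_k$ and $q'_l$, contrary to (a). So Lemma~\ref{lem:closed} gives a closed sequence of steps with $s=t$. It has $s(a+a')$ steps, of which $sa$ are $\gamma$-steps.

Count the $\gamma$-steps in each cyclic window of $a+a'$ consecutive steps. The count has mean $a$, and it changes by at most one when the window moves by one place. Hence some window has exactly $a$ steps of the first kind and $a'$ of the second. This window returns to its starting row and column, so it is a tour.
\end{proof}

\begin{lemma}\label{lem:area}
In a tour whose steps have the smallest possible total area, any two consecutive steps lie in opposite quadrants at the crossing where one ends and the next begins.
\end{lemma}

\begin{proof}
We use only (a) and (b). So the argument is unchanged if we reverse the tour and both cycles, or if we exchange $\gamma$ with $\gamma'$ and rows with columns.

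\emph{Two steps of the same kind.} Let $R,R'$ be consecutive $\gamma$-steps meeting at $v$, with $p_k,q_k\in R$ and $p_{k+1},q_{k+1}\in R'$. The vertices $q_k,p_{k+1},v$ lie on one row. Suppose that $R$ and $R'$ lie on the same side of the column through $v$. Then $q_k\in R'$ or $p_{k+1}\in R$, contrary to (b). Suppose that they lie on opposite sides of this column, but on the same side of the row through $v$. Then $R\cup R'$ contains an inner interval containing $p_k,p_{k+1}$ or $q_k,q_{k+1}$, again contrary to (b). So $R$ and $R'$ lie in opposite quadrants. This holds in every tour, and likewise for $\gamma'$-steps.

\emph{Two steps of different kinds.} Let a $\gamma$-step $R$ and a $\gamma'$-step $R'$ meet at $v$, in either order, and suppose that they do not lie in opposite quadrants. Let $j$ be the column of $\gamma$ bounding $R$, and let $i'$ be the row of $\gamma'$ bounding $R'$. Let $\Sigma$ be the rectangle spanned by the vertical side of $R$ through $v$ and the horizontal side of $R'$ through $v$.

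If $R$ and $R'$ lie on the same side of the column through $v$, then $R'$ is the narrower one, since $j$ misses $R'$ by (a). In this case $\Sigma\subseteq R$. Similarly, if they lie on the same side of the row through $v$, then $\Sigma\subseteq R'$. So $\Sigma$ is an inner interval, and hence so are $\Sigma\cup R$ and $\Sigma\cup R'$. By (a), $j$ misses $\Sigma\cup R'$ and $i'$ misses $\Sigma\cup R$.

It follows that each vertical side of $\Sigma$ spans a $\gamma$-step with $j$, and each horizontal side spans a $\gamma'$-step with $i'$. The tour passes between two opposite corners of $\Sigma$ by way of $v$. We get another tour by rerouting it through the fourth corner.

Let $w$ be the corner of $\Sigma$ nearest to both $j$ and $i'$, and let $w^*$ be the opposite corner. The two steps along the sides through $w$ lie in opposite quadrants at $w$. The other two steps are obtained from them by adjoining $\Sigma$, and they lie in the same quadrant at $w^*$. At each of the remaining two corners, the steps lie in adjacent quadrants. By assumption $v\ne w$. If $v=w^*$, rerouting lowers the total area by twice the area of $\Sigma$. We conclude:
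\begin{enumerate}
\item[$(\dagger)$] In a tour of minimal area, consecutive steps of different kinds never lie in the same quadrant.
\end{enumerate}

Thus $w$ and $w^*$ are the endpoints of the two routes. The routes then have equal area, so both give minimal tours. After reversing if necessary, $w$ is the final endpoint. Let $R''$ be the next step; by symmetry we may assume that it is a $\gamma$-step. One route arrives at $w$ by a $\gamma$-step, and by the first part $R''$ lies in the quadrant opposite to that step. But this is the quadrant of the $\gamma'$-step by which the other route arrives at $w$. This contradicts $(\dagger)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zigzag}]
One implication is Theorem~\ref{thm:known}(2). Suppose that $I_\MP$ is not prime. Let $I_1,\dots,I_\ell$ be the steps of a tour of minimal area, and let $v_k$ be the start of $I_k$. Then (Z1) holds by Lemma~\ref{lem:area}, and (Z2) is automatic. The corners $z_1,\dots,z_\ell$ are $q_1,\dots,q_a,p'_1,\dots,p'_{a'}$, each occurring once. By (b), no inner interval contains two of the $q_k$ or two of the $p'_l$. By (a), none contains both a $q_k$ and a $p'_l$. So (Z3) holds. Since $z_k\in I_k$, the intervals are distinct, and they form a zig-zag walk.
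\end{proof}

\section{Some polyominoes with more than one hole}\label{sec:examples}

In this section, we show that Theorems~\ref{thm:gb} and~\ref{thm:zigzag} do not extend to two holes.

\subsection{Non-radical polyominoes}
Let $\MQ$ be the set of $18$ cells $C(a,b)$ given by
\[
\begin{array}{c|ccccc}
b&0&1&2&3&4\\\hline
a&2,3,5&1,2,4,5,6&3,4,6&1,2,3,6&3,4,5
\end{array}
\]
and put
\[
\MP_1=\MQ\cup\{C(2,2)\},\qquad\MP_2=\MQ\cup\{C(0,1),C(0,2),C(0,3)\}.
\]
See Figure~\ref{fig:nonradical}. The polyomino $\MP_1$ has $19$ cells and two holes. The polyomino $\MP_2$ is thin, with $21$ cells and three holes.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75]
\foreach \a/\b in {2/0,3/0,5/0,1/1,2/1,4/1,5/1,6/1,3/2,4/2,6/2,1/3,2/3,3/3,6/3,3/4,4/4,5/4}
  {\draw[fill=gray!25] (\a,\b) rectangle ++(1,1);}
\draw[fill=gray!75] (2,2) rectangle (3,3);
\foreach \b in {1,2,3} {\draw[dashed] (0,\b) rectangle ++(1,1);}
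\foreach \a/\b in {1/1,1/3,1/4,3/5,4/5,6/5,4/0,5/0,6/0,7/1,7/2,7/4}
  {\fill (\a,\b) circle (3.5pt);}
\foreach \a/\b in {3/3,4/3,3/4,4/4,6/4,5/1,5/2,6/1,6/2}
  {\draw[fill=white] (\a,\b) circle (3.5pt);}
\foreach \a in {0,...,7} {\node at (\a,-.6) {\scriptsize$\a$};}
\foreach \b in {0,...,5} {\node at (-.6,\b) {\scriptsize$\b$};}
\end{tikzpicture}
\caption{The light cells form $\MQ$. Adding the dark cell gives $\MP_1$, and adding the dashed cells gives $\MP_2$. The map $\pi$ is $1$ at the black dots and $\varepsilon$ at the white dots.}
\label{fig:nonradical}
\end{figure}

\begin{theorem}\label{thm:nonradical}
Over every field, the ideals $I_{\MP_1}$ and $I_{\MP_2}$ are not radical. In particular, they are not Knutson and have no squarefree initial ideal.
\end{theorem}

\begin{proof}
Write $x_{ab}$ for the variable at $(a,b)$, and let $I$ be either ideal. Put
\[
g=x_{35}x_{11}x_{40}x_{72}-x_{45}x_{12}x_{30}x_{71},\qquad m=x_{14}x_{65}x_{72}x_{50},\qquad h=x_{43}\,m\,g.
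\]
We show that $h^2\in I$ and $h\notin I$. The congruences below are modulo $I$, and each displayed one comes from an inner interval of $\MQ$.

Going around the hole $C(3,1)$, we have
\[
x_{42}x_{35}\equiv x_{32}x_{45},\quad x_{32}x_{11}\equiv x_{31}x_{12},\quad x_{31}x_{40}\equiv x_{41}x_{30},\quad x_{41}x_{72}\equiv x_{42}x_{71}.
\]
Hence $x_{42}\,g\equiv0$. Going around the L-shaped hole, we have
\[
x_{43}x_{14}\equiv x_{44}x_{13},\quad x_{44}x_{65}\equiv x_{64}x_{45},\quad x_{64}x_{72}\equiv x_{62}x_{74},\quad x_{62}x_{50}\equiv x_{52}x_{60}.
\]
Hence $x_{43}\,m\equiv x_{52}\,m'$, where $m'=x_{13}x_{45}x_{74}x_{60}$. The cell $C(4,2)$ gives $x_{43}x_{52}\equiv x_{42}x_{53}$. Therefore $h^2\equiv x_{43}x_{52}\,mm'g^2\equiv x_{42}x_{53}\,mm'g^2\equiv0$.

Define $\pi\colon S\to K[\varepsilon]/(\varepsilon^2)$ by
\begin{align*}
x_{11},x_{13},x_{14},x_{35},x_{45},x_{65},x_{40},x_{50},x_{60},x_{71},x_{72},x_{74}&\longmapsto1,\\
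x_{33},x_{43},x_{34},x_{44},x_{64},x_{51},x_{52},x_{61},x_{62}&\longmapsto\varepsilon,
\end{align*}
and by sending all other variables to $0$. The polyomino $\MP_1$ has twelve maximal inner intervals. On each of them the $2$-minors of the matrix of values vanish, for the reason shown:
\[
\begin{array}{l|l}
[1,3]\times[1,2],\ \ [2,4]\times[0,1],\ \ [2,3]\times[0,4]&\text{one long side is zero}\\{}
[2,5]\times[2,3],\ \ [4,5]\times[1,3],\ \ [2,4]\times[2,4]&\text{all values lie in }(\varepsilon)\\{}
[1,4]\times[3,4],\ \ [4,7]\times[1,2]&\text{the long sides are equal}\\{}
[3,4]\times[2,5],\ \ [5,6]\times[0,2]&\text{the long sides are equal}\\{}
[3,6]\times[4,5],\ \ [6,7]\times[1,4]&\text{one long side is $\varepsilon$ times the other}
\end{array}
\]
So $\pi(I_{\MP_1})=0$. An inner interval of $\MP_2$ is either an inner interval of $\MP_1$ or has its left side on the line $a=0$, where $\pi$ vanishes. So $\pi(I_{\MP_2})=0$ as well. Since $\pi(h)=\varepsilon\ne0$, we get $h\notin I$.
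\end{proof}

\subsection{A non-prime polyomino without zig-zag walks}
Let $\MP_3$ consist of the $28$ cells $C(a,b)$ given by
\[
\begin{array}{c|cccc}
b&0&1&2&3\\\hline
a&1,2,3,7,8,9&0,1,3,4,5,6,7,9,10&0,1,5,9,10&1,2,3,4,6,7,8,9
\end{array}
\]
See Figure~\ref{fig:counter}. This polyomino has two holes and is symmetric about the line $a=11/2$. Put $T=C(5,2)$ and $B=[3,8]\times[1,2]$. Removing $T$ leaves a simple polyomino.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75]
\foreach \a/\b in {1/0,2/0,3/0,7/0,8/0,9/0,0/1,1/1,9/1,10/1,0/2,1/2,5/2,9/2,10/2,1/3,2/3,3/3,4/3,6/3,7/3,8/3,9/3}
  {\draw[fill=gray!25] (\a,\b) rectangle ++(1,1);}
\foreach \a in {3,...,7} {\draw[fill=gray!60] (\a,1) rectangle ++(1,1);}
\node at (5.5,2.5) {$T$};
\node at (5.5,1.5) {$B$};
\foreach \a/\b in {7/2,10/0,11/3,6/4,5/2,1/4,0/1,4/0} {\fill (\a,\b) circle (3.5pt);}
\foreach \a/\b in {4/1,7/1,10/1,10/3,6/3,5/3,1/3,1/1} {\draw[fill=white] (\a,\b) circle (3.5pt);}
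\foreach \a in {0,...,11} {\node at (\a,-.6) {\scriptsize$\a$};}
\foreach \b in {0,...,4} {\node at (-.6,\b) {\scriptsize$\b$};}
\end{tikzpicture}
\caption{The polyomino $\MP_3$, with $B$ shaded. The white dots are the $v_k$ and the black dots are the $z_k$ from the first part of the proof of Theorem~\ref{thm:counter}.}
\label{fig:counter}
\end{figure}

\begin{theorem}\label{thm:counter}
Over every field, $I_{\MP_3}$ is not prime, and $\MP_3$ has no zig-zag walk.
\end{theorem}

\begin{proof}
For non-primality we use a binomial of the kind introduced in~\cite{MRR20}. Consider the vertices
\[
\begin{array}{c|cccccccc}
k&1&2&3&4&5&6&7&8\\\hline
v_k&(4,1)&(7,1)&(10,1)&(10,3)&(6,3)&(5,3)&(1,3)&(1,1)\\
z_k&(7,2)&(10,0)&(11,3)&(6,4)&(5,2)&(1,4)&(0,1)&(4,0)\\
u_k&(4,2)&(7,0)&(11,1)&(10,4)&(6,2)&(5,4)&(0,3)&(1,0)
\end{array}
\]
With $v_9=v_1$, each $x_{v_k}x_{z_k}-x_{v_{k+1}}x_{u_k}$ is an inner $2$-minor. Hence $x_{v_1}F\in I_{\MP_3}$, where $F=\prod_kx_{z_k}-\prod_kx_{u_k}\ne0$. The only two of the $z_k$ that lie in a common inner interval are $z_1$ and $z_5$, and they lie on the same row. So no term of an inner $2$-minor divides $\prod_kx_{z_k}$, and this monomial occurs in no element of $I_{\MP_3}$. Thus $F\notin I_{\MP_3}$. Also $x_{v_1}\notin I_{\MP_3}$, so the ideal is not prime.

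Now suppose that $I_1,\dots,I_\ell$ is a zig-zag walk of $\MP_3$, and let $v_k,z_k$ denote its corners. If no $I_k$ contains $T$, then it is a zig-zag walk of the simple polyomino $\MP_3\setminus\{T\}$, contrary to Theorem~\ref{thm:known}. So let $I_k$ contain $T$. Then $I_k=T$ or $I_k=[5,6]\times[1,3]$.

By (Z1), at each of $v_k$ and $v_{k+1}$, the cell diagonally opposite to $I_k$ belongs to $\MP_3$. This excludes the corners $(5,1)$ and $(6,1)$, since $C(4,0)$ and $C(6,0)$ are missing. Suppose that $(6,2)\in\{v_k,v_{k+1}\}$. The neighbouring interval of the walk then has upper-left corner $(6,2)$, so it is $[6,7]\times[1,2]$ or $[6,8]\times[1,2]$. The walk must continue from it at $(6,1)$, $(7,2)$ or $(8,2)$. This requires the cell $C(5,0)$, $C(7,2)$ or $C(8,2)$, and all three are missing. So $(6,2)$ is excluded, and by symmetry so is $(5,2)$.

Thus $\{v_k,v_{k+1}\}=\{(5,3),(6,3)\}$, and $z_k$ is a lower corner of $I_k$. In particular $z_k\in B$. This applies to every interval of the walk containing $T$, so by (Z3) there is only one such interval.

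The intervals $I_{k-1}$ and $I_{k+1}$ contain the cells $C(4,3)$ and $C(6,3)$, in some order. The union of all $I_l$ with $l\ne k$ is connected, so it meets the line $a=11/2$. Hence some $I_l$ with $l\ne k$ contains $C(5,1)$ but not $T$. Then $I_l\subseteq B$, so both $z_k$ and $z_l$ lie in $B$. This contradicts (Z3).
\end{proof}

\begin{remark}
The eight intervals in the first part of this proof satisfy (Z1) and (Z2). They violate (Z3) only through $z_1$ and $z_5$, which lie on the same side of $B$. So $\MP_3$ disproves the conjecture as it is stated in~\cite{MRR20}, but it does not rule out a version in which (Z3) forbids only opposite corners of an inner interval. We do not claim that $\MP_1$, $\MP_2$ or $\MP_3$ has the least possible number of cells.
\end{remark}

\end{document}
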